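# Nehari's theorem for differential equations of every order, with a count of zeros and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Nehari's disconjugacy theorem to linear differential equations of every order $k$. If the coefficients are small on the natural scale $|A_j|\sim\operatorname{dist}(\cdot,\partial\Omega)^{j-k}$, then no solution has $k$ zeros. Among simply connected domains this holds exactly for quasidiscs. For arbitrary coefficients, we bound the zeros by an integral of the amount by which the smallness condition fails. For $f''+Af=0$ in the disc, this bound holds with Nehari's sharp threshold, so that one inequality contains the theorems of Nehari and Pommerenke. We also prove a converse estimate and deduce a coefficient characterization of uniformly separated zeros for the family $f''+tAf=0$. Finally, we find the sharp growth of $A$ when all solutions are bounded, answering a question of Gröhn.

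## 1. Introduction

Let $\Omega\subsetneq\mathbb C$ be a domain, let $\delta(z)=\operatorname{dist}(z,\partial\Omega)$, and let $m$ be area measure. For $k\ge2$ consider
$$f^{(k)}+A_{k-1}f^{(k-1)}+\dots+A_0f=0 \tag{1}$$
with coefficients analytic in $\Omega$. A *solution* is always single-valued and not identically zero. Zeros are counted with multiplicity. The equation is *disconjugate* if every solution has at most $k-1$ zeros. Put
$$\rho=\max_{0\le j<k}|A_j|^{1/(k-j)}.$$
The function $\rho$ is subharmonic, and $\rho\delta$ is scale invariant. For the equation
$$f''+Af=0 \tag{2}$$
in the unit disc $\mathbb D$ we also write $\sigma(z)=|A(z)|^{1/2}(1-|z|^2)$.

### 1.1. Previous results

**Second order.** Nehari [N1] proved that (2) is disconjugate if $\sigma\le1$, and Hille [Hi] showed that the constant is sharp. Ahlfors [Ah] extended the theorem to quasidiscs, and Gehring [Ge] proved that it extends to no other simply connected domain.

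Schwarz [Sc] proved that the zeros of solutions are hyperbolically separated, with a common constant, if and only if $\sigma$ is bounded. Pommerenke [Po] showed that $\int_{\mathbb D}|A|^{1/2}dm<\infty$ implies the Blaschke condition for the zeros. Gröhn and Nicolau [GN] showed that the zeros are uniformly separated if $|A|^2(1-|z|^2)^3dm$ is a Carleson measure; see also [G3]. Neither of the last two conditions is necessary, and neither result contains Nehari's theorem. The difficulty of finding necessary and sufficient conditions is discussed in [HR].

**Higher order.** Lavie [La] proved that disconjugacy in $\mathbb D$, with $A_{k-1}=0$, forces $\rho\delta\le C_k$. The matching sufficient condition has, to my knowledge, been missing for every $k\ge3$.

- The criteria of Nehari [N2], Kim [Ki] and Hadass [Ha] require smaller growth of the coefficients.
- At the natural growth rate, Hadass [Ha] and Lavie [La] excluded two zeros of multiplicity $k/2$, for special equations of even order.
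- Gröhn, Huusko and Rättyä [GHR] note that the higher order theory is incomplete, and obtain separation results for zeros of the maximal multiplicity $k-1$.

For $s>1$, $\Omega=\mathbb D$ and $A_{k-1}=0$, it is known that $\sum\delta(z_n)^s<\infty$ for the zeros of every solution if and only if $\int\rho\,\delta^{s-1}dm<\infty$ [CGHR]. This does not cover the range $0\le s\le1$, which includes the number of zeros and the Blaschke sum.

### 1.2. New results

A domain is *$U$-uniform* ($U\ge1$) if any two points $x,y$ in it are joined by a curve $\gamma\subset\Omega$ such that

- $\gamma$ has length at most $U|x-y|$;
- for each $z\in\gamma$, one of the two subarcs ending at $z$ has length at most $U\delta(z)$.

A simply connected $\Omega\subsetneq\mathbb C$ is uniform if and only if it is a quasidisc [MS].

**Theorem A.** *Let $k\ge2$ and let $\Omega$ be $U$-uniform. There is $\varepsilon=\varepsilon(k,U)>0$ such that (1) is disconjugate whenever $\rho\delta\le\varepsilon$ in $\Omega$.*

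*Conversely, if a simply connected $\Omega\subsetneq\mathbb C$ has this property for some $k\ge2$ and some $\varepsilon>0$, then $\Omega$ is a quasidisc.*

The first assertion is a special case of an inequality that holds for all coefficients.

**Theorem B.** *Let $\Omega$ be $U$-uniform and let $s\ge0$. There are $\varepsilon=\varepsilon(k,U)>0$ and $C=C(k,U,s)$ such that the zeros $z_n$ of any solution of (1), after at most $k-1$ are discarded, satisfy*
$$\sum_n\delta(z_n)^s\le C\int_\Omega\Big(\rho-\frac{\varepsilon}{\delta}\Big)_+\delta^{s-1}\,dm .$$

For (2) we obtain the exact threshold.

**Theorem C.** *Let $s>0$, and let $z_1,z_2,\dots$ be the zeros of a solution of (2) in $\mathbb D$, ordered by increasing modulus. Then*
$$\sum_{n\ge2}(1-|z_n|)^s\le C_s\int_{\mathbb D}\Big(|A(z)|^{1/2}-\frac1{1-|z|^2}\Big)_+(1-|z|)^{s-1}\,dm(z).$$
*The numerator $1$ cannot be replaced by a larger number.*

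When the right side vanishes, this is Nehari's theorem. For $s=1$, dropping the subtracted term gives Pommerenke's condition. Theorems B and C are analogues of the Cwikel–Lieb–Rozenblum bound and of the Hardy–Lieb–Thirring inequality [EF] in spectral theory.

**Corollary D.** *Let $\Omega=\mathbb D$. There is $\varepsilon_k>0$ such that:*

1. *If $\limsup_{|z|\to1}\rho\delta<\varepsilon_k$, the solutions of (1) have a uniformly bounded number of zeros.*
2. *If $(\rho-\varepsilon_k/\delta)_+dm$ is a Carleson measure, the zeros of each solution form a finite union of uniformly separated sequences.*
3. *The largest possible number of zeros of a solution of (2), subject to $|A|\le M/(1-|z|^2)$, is of exact order $M$ as $M\to\infty$.*

The hypothesis of part 2 holds if each $|A_j|\delta^{k-j-1}dm$ is a Carleson measure. So part 2 extends [GHR, Theorem 1(ii)] from zeros of maximal multiplicity to all zeros. For part 3, Chuaqui, Duren and Osgood [CDO] had the upper bound $O(M\log M)$ and a lower bound of order $\sqrt M$, stated in terms of valence.

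We turn to the converse direction. Let $f$ solve (2) with $f(0)=0$ and $f'(0)=1$, and put
$$\beta(A)=\sum_{f(z)=0,\ z\ne0}\log\frac1{|z|},\qquad \bar\beta(A)=\frac1\pi\int_{|t|<1}\beta(tA)\,dm(t).$$
The number $\beta(A)$ gives no control of $A$, because $ze^{g}$ solves an equation (2) whenever $g'(0)=0$. The average $\bar\beta(A)$ does give control. For $|\zeta|=1$ and $\alpha>1$, let $\Delta_\alpha(\zeta)=\{z\in\mathbb D:|z-\zeta|<\alpha(1-|z|)\}$.

**Theorem E.** *There is an absolute constant $K$ such that, for every analytic $A$ in $\mathbb D$, the area function*
$$S_A(\zeta)=\Big(\int_{\Delta_\alpha(\zeta)\cap\{\sigma>K\}}|A|\,dm\Big)^{1/2}$$
*satisfies $|\{\zeta:S_A(\zeta)>\lambda\}|\le C_\alpha\,\bar\beta(A)/\lambda$ for all $\lambda>0$.*

Define $\beta^*(A)\in[0,\infty]$ by
$$e^{-\beta^*(A)}=\inf_f\,\inf_n\prod_{j\ne n}\Big|\frac{z_j-z_n}{1-\bar z_jz_n}\Big|,$$
where $f$ runs over the solutions of (2) that have zeros, and $z_j$ are those zeros. Thus $\beta^*(A)<\infty$ means that all zero sequences are uniformly separated with a common constant. Call $E\subset\mathbb D$ *sparse* if $1_E\,dm/(1-|z|)$ is a Carleson measure.

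**Theorem F.** *Let $A$ be analytic in $\mathbb D$.*

1. *If $\sigma$ is bounded and $\{\sigma>1\}$ is sparse, then $\sup_{|t|\le1}\beta^*(tA)<\infty$.*
2. *If $\sup_{|t|\le1}\beta^*(tA)<\infty$, then $\sigma$ is bounded and $\{\sigma>K\}$ is sparse.*

*Consequently, $t\mapsto\beta^*(tA)$ is locally bounded in $\mathbb C$ if and only if $\sigma$ is bounded and $\{\sigma>\eta\}$ is sparse for every $\eta>0$.*

Conditions of this last form go back to Jones's description of the closure of BMOA in the Bloch space; see [GZ].

Finally, Gröhn [G1] asked for the best $\alpha$ such that bounded solutions of (2) force $|A|=O((1-|z|)^{-\alpha})$. Steinmetz [St] obtained $\alpha=3$ and Gröhn [G2] obtained $\alpha=5/2$, while $\alpha=2$ fails [G1].

**Theorem G.** *If every solution of (2) is $O((1-|z|)^{-N})$ for some $N$, then*
$$|A(z)|\le \frac{C}{(1-|z|)^2}\log^2\frac e{1-|z|}.$$
*This order of growth is attained by an equation whose solutions are all bounded.*

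We do not find the best $\varepsilon$ for $k\ge3$. Theorems E and F concern the family $tA$, and we do not characterize the Blaschke condition for an individual equation.

**Methods and credit.** Theorem A rests on an invariant cone for Taylor polynomials written in a Newton basis. Comparing local approximations along curves is in the spirit of Martio and Sarvas [MS]. The cone argument was suggested by the link between Anosov dynamics and hyperconvex curves [Lb]; see [Le] for a recent higher rank Ahlfors–Weill theorem about holonomy. Assigning an intermediate point to a pair of zeros is an idea of [GN]. Averaging over the parameter $t$ is related to the Thouless formula and to [DD].

Throughout, $B(a,r)$ is an open Euclidean disc, and $C,c$ denote positive constants that may change from line to line.

## 2. A local lemma

The following estimates are standard.

**Lemma 1.** *Let $M\ge1$, and let $f\not\equiv0$ be analytic in $B(0,20)$.*

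*(i) If $f$ solves (1) and $\rho\le2M$, then $\sup|f|\le e^{C_kM}\max_{|z|\le1}|f|$.*

*(ii) If $\sup|f|\le e^{M}\max_{|z|\le1}|f|$, then $f$ has at most $CM$ zeros $z_i$ in $B(0,5)$, and*
$$\frac{f'}{f}=\sum_i\frac1{z-z_i}+h,\qquad |h|+|h'|\le CM\ \text{ in }\mathbb D .$$

*Proof.* (i) The vector $V=(M^{-j}f^{(j)})_{j<k}$ satisfies $|V'|\le C_kM|V|$. By Cauchy's estimates, $|V(0)|\le C_k\max_{|z|\le1}|f|$. Now apply Gronwall's inequality along radii.

(ii) Let the maximum over $|z|\le1$ be attained at $a$, and put $g=f/\prod_{i=1}^n(z-z_i)$. The maximum principle gives
$$\sup|g|\le e^M(6/15)^n|g(a)|.$$
Hence $n\le CM$. The function $\log(g/g(a))$ is analytic in $B(a,4)$, vanishes at $a$, and has real part at most $M$. The Borel–Carathéodory and Cauchy inequalities give the bounds for $h=g'/g$. ∎

## 3. Any $k$ zeros force a large coefficient

Let $\Omega$ be $U$-uniform and put $D=72U^3$. For $y\in\Omega$, and for a finite list $Y$ of points of $\Omega$ with repetitions allowed, set
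$$\Gamma(y)=\{z\in\Omega:|z-y|\le D\delta(z)\},\qquad r(Y)=\max\Big(\operatorname{diam}Y,\ \max_{y\in Y}\delta(y)\Big).$$
Since $\delta$ is 1-Lipschitz,
$$\delta(y)\le(D+1)\delta(b)\qquad\text{for }b\in\Gamma(y). \tag{3}$$

**Proposition 2.** *There is $\varepsilon_0=\varepsilon_0(k,U)\in(0,1]$ with the following property. Let $Z$ be a list of $k$ zeros of a solution $f$ of (1), each repeated at most as often as its multiplicity. Then there are $y\in Z$ and $b\in\Gamma(y)$ with*
$$\delta(b)\le D\,r(Z),\qquad \rho(b)\delta(b)>\varepsilon_0 .$$

*Proof.* Put $R=r(Z)$. Suppose that $\rho\delta\le\varepsilon\le1$ on the set
$$G=\Big\{z\in\bigcup_{y\in Z}\Gamma(y):\ \delta(z)\le DR\Big\}.$$
We derive a contradiction for small $\varepsilon$. All constants, and the finitely many smallness requirements on $\varepsilon$, depend only on $k$ and $U$.

Let $T_x$ be the Taylor polynomial of $f$ at $x$ of degree at most $k-1$. By uniqueness for (1), $T_x\ne0$. For a polynomial $P$ of degree less than $k$, write $\|P\|_{y,r}=\sup_{B(y,r)}|P|$. These norms change by a bounded factor when $r$ changes by a bounded factor or $y$ moves by $O(r)$.

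We use the divided differences
$$g[Y]=\frac1{2\pi i}\oint\frac{g(w)\,dw}{\prod_{y\in Y}(w-y)},$$
where the contour surrounds $Y$. If $Y\subset\overline B(y,r)$ has $p\le k$ entries, then
$$|P[Y]|\,r^{p-1}\le C\|P\|_{y,r}. \tag{4}$$

Call $x\in\Omega$ an *$r$-anchor* of $y$ if $|x-y|\le r$ and $\delta(x)\ge r/(6U)$. Anchors exist for $0<r\le R$. Indeed, $R\le\operatorname{diam}\Omega$, so we can join $y$ by a uniform curve to a point at distance at least $r/3$, and stop at arclength $r/6$.

**Step 1. Comparison of Taylor polynomials.** Let $y\in Z$ and $\delta(y)\le r\le R$. Let $x,x'\in\Omega\cap\overline B(y,2r)$ satisfy $\delta(x),\delta(x')\ge r/(6U)$. We claim that
$$\|T_{x'}-T_x\|_{y,r}\le C\varepsilon\|T_x\|_{y,r}. \tag{5}$$

Join $x$ to $x'$ by a uniform curve. Its length is at most $4Ur$, and its points satisfy
$$|z-y|\le6Ur,\qquad \frac r{12U^2}\le\delta(z)\le7Ur.$$
For the lower bound, treat separately the points within arclength $r/(12U)$ of an endpoint. So the curve lies in $G$.

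Since $f^{(j)}(z)=T_z^{(j)}(z)$ for $j<k$, equation (1) gives $|f^{(k)}(z)|\le C\varepsilon r^{-k}\|T_z\|_{y,r}$ on the curve. Also
$$\frac{\partial}{\partial z}T_z(w)=f^{(k)}(z)\frac{(w-z)^{k-1}}{(k-1)!}.$$
Hence $\|\partial_zT_z\|_{y,r}\le C\varepsilon r^{-1}\|T_z\|_{y,r}$, and Gronwall's inequality gives (5).

**Step 2. The inductive statement.** For $p=1,\dots,k$ we prove the following, with a constant $K_p=K_p(k,U)$.

> $(H_p)$ Let $Y$ be a sublist of $Z$ with $p$ entries, let $y\in Y$ and $r(Y)\le r\le R$, and let $x$ be an $r$-anchor of $y$. Then
> $$|T_x[Y]|\,r^{p-1}\le K_p\,\varepsilon\,\|T_x\|_{y,r}.$$

At a fixed scale $r\in[r(Y),R]$ the choice of anchor does not matter. More precisely, suppose that an estimate of this form, for $Y$ or a sublist of $Y$, holds for one $y\in Y$ and one $r$-anchor of $y$. By (4) and (5), it then holds for all such choices, with a larger constant.

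Assume $(H_q)$ for $q<p$. Fix $Y$ with $p$ entries and put $r_0=r(Y)$.

**Step 3. The scale $r_0$.** Suppose first that $\operatorname{diam}Y\le r_0/4$. This includes the case $p=1$. Choose $y\in Y$ with $\delta(y)=r_0$, so that $y$ is its own anchor. For $|w-y|\le r_0/2$, (5) gives
$$|f(w)-T_y(w)|=|T_w(w)-T_y(w)|\le C\varepsilon\|T_y\|_{y,r_0}.$$
Since $f[Y]=0$, integration over $|w-y|=r_0/2$ gives $|T_y[Y]|\,r_0^{p-1}\le C\varepsilon\|T_y\|_{y,r_0}$.

Otherwise there are $u,v\in Y$ with $|u-v|>r_0/4$. We use the identity
$$P[Y]=\frac{P[Y\setminus u]-P[Y\setminus v]}{v-u},$$
where one occurrence is deleted in each term. Apply $(H_{p-1})$ at scale $r_0$ to both shorter lists, and pass to a common anchor. This proves $(H_p)$ at scale $r_0$.

**Step 4. Larger scales.** If $p=k$, then $r_0=R$ and nothing remains to prove. Let $p<k$. Order $Y$ as $(y_1,\dots,y_p)$ with $y_1=y$, and put $y_i=y$ for $i>p$. Newton's formula reads
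$$P(w)=\sum_{j=0}^{k-1}c_j(P)\prod_{i=1}^j(w-y_i),\qquad c_j(P)=P[y_1,\dots,y_{j+1}].$$
Define
$$L_r(P)=\max_{j<p}|c_j(P)|r^j,\qquad N_r(P)=\max_{j<k}|c_j(P)|r^j.$$
For $r\ge r_0$ we have $N_r(P)\asymp\|P\|_{y,r}$, by (4) and Newton's formula.

For $r_n=2^nr_0\le R$, let $P_n$ be the Taylor polynomial at an $r_n$-anchor of $y$, and put
$$\theta_n=L_{r_n}(P_n)/N_{r_n}(P_n).$$
Step 3 and the inductive hypothesis give $\theta_0\le C'\varepsilon$.

If $\theta_n<1$, the maximum defining $N_{r_n}(P_n)$ is attained at some $j\ge p$. Therefore
$$N_{2r_n}(P_n)\ge2^pN_{r_n}(P_n),\qquad L_{2r_n}(P_n)\le2^{p-1}L_{r_n}(P_n).$$
By (5), $N_{2r_n}(P_{n+1}-P_n)\le C\varepsilon N_{r_n}(P_n)$. If $C\varepsilon\le1/2$, it follows that
$$\theta_{n+1}\le\frac{2^{p-1}\theta_n+C\varepsilon}{2^p-C\varepsilon}\le\frac23\theta_n+C\varepsilon .$$
For small $\varepsilon$ we conclude that $\theta_n\le\max(C',3C)\,\varepsilon<1$ for all $n$. This is $(H_p)$ at the scales $r_n$. One more application of (5) covers $r_n\le r<2r_n$.

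**Step 5. Conclusion.** Take $y\in Z$ and an $R$-anchor $x$ of $y$. Expand $T_x$ by Newton's formula with the $k$ nodes $Z$, starting at $y$. By $(H_1),\dots,(H_k)$,
$$\|T_x\|_{y,R}\le C\varepsilon\|T_x\|_{y,R}.$$
For small $\varepsilon$ this contradicts $T_x\ne0$. ∎

### Proof of Theorem A

The first assertion follows at once from Proposition 2.

For the converse we use Gehring's theorem [Ge] in the following form. Let $\Omega\subsetneq\mathbb C$ be simply connected. Suppose that, for some $\eta>0$, every locally univalent meromorphic $w$ whose Schwarzian derivative satisfies $|S_w|\le2\eta\delta^{-2}$ is univalent. Then $\Omega$ is a quasidisc.

Such a $w$ is a quotient of two solutions of $g''+Ag=0$, where $A=S_w/2$. So it suffices to prove that this equation is disconjugate when $|A|\le\eta\delta^{-2}$ and $\eta$ is small.

Define operators by $\mathcal L_0=1$, $\mathcal L_1=\partial$ and
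$$\mathcal L_{j+1}=\partial\mathcal L_j+j(k-j)A\,\mathcal L_{j-1}.$$
For a solution $g$, induction gives
$$\mathcal L_j(g^{k-1})=\frac{(k-1)!}{(k-1-j)!}\,g^{k-1-j}(g')^j\quad(j<k),\qquad \mathcal L_k(g^{k-1})=0 .$$
The operator $\mathcal L_k$ has the form (1). Its coefficient $A_j$ is a universal polynomial in $A,A',\dots$, homogeneous of weight $k-j$ when $A^{(i)}$ is given weight $i+2$. For $\eta\le1$, Cauchy's estimates give $|A_j|\le C_k\eta\,\delta^{j-k}$.

For small $\eta$ the equation $\mathcal L_kf=0$ is therefore disconjugate. Two zeros of $g$ would give $2(k-1)\ge k$ zeros of $g^{k-1}$. So $g$ has at most one zero. ∎

## 4. Counting zeros

Partition $\Omega$ into Whitney squares $Q$ such that $100\operatorname{diam}Q\le\delta\le C\operatorname{diam}Q$ on $Q$. Let $Q^*$ be the concentric closed disc of radius $20\operatorname{diam}Q$, and put $M_Q=\max_{Q^*}\rho\delta$. By Lemma 1, after rescaling, every solution has at most
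$$C_k(1+M_Q) \tag{6}$$
zeros in $Q$. Call $Q$ *heavy* if $M_Q>2$, and *light* otherwise.

Proposition 2 produces points where the coefficients are large. The next lemma shows that these points can be chosen so that no square is used too often.

**Lemma 3.** *Let $\Lambda$ be a list of points of $\Omega$, with at most $N$ entries in each Whitney square. Let sets $E(y)\subset\Gamma(y)$ be given for $y\in\Lambda$. Suppose that for every sublist $Z$ with $k$ entries there are $y\in Z$ and $b\in E(y)$ with $\delta(b)\le Dr(Z)$.*

*Then, for all but at most $k-1$ entries $y$, one can choose $b(y)\in E(y)$ so that each Whitney square contains $b(y)$ for at most $C(k,N,D)$ entries $y$.*

*Proof.* At most $k-1$ entries have $E(y)=\emptyset$. For the others, $\inf_{E(y)}\delta>0$ by (3). Choose $b(y)\in E(y)$ with
$$\delta(b(y))\le2\inf_{E(y)}\delta .$$

Fix $Q$ and put $h=\inf_Q\delta$. The entries with $b(y)\in Q$ lie in a disc of radius $CDh$. Those with $\delta(y)\ge h/(4D)$ lie in a bounded number of Whitney squares, so their number is bounded.

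For the remaining entries, cover the disc by a bounded number of sets of diameter at most $h/(4D)$. Suppose that one of these sets contained a sublist $Z$ of $k$ remaining entries. Then $r(Z)\le h/(4D)$, so $\inf_{E(y)}\delta\le h/4$ for some $y\in Z$. This gives $\delta(b(y))\le h/2$, which contradicts $b(y)\in Q$. ∎

In the next two proofs, $\Lambda$ is the list of zeros lying in light squares, $B_b=B(b,\delta(b)/4)$, and $\mu$ is the measure on the right side of the inequality being proved. For each heavy $Q$ we choose $b_Q\in Q^*$ with $\rho(b_Q)\delta(b_Q)=M_Q$. The discs $B_{b_Q}$ have bounded overlap. So do the discs $B_{b(y)}$ supplied by Lemma 3.

### Proof of Theorem B

Take $\varepsilon=\varepsilon_0/2$. If $\rho(b)\delta(b)>\varepsilon_0$, then $\varepsilon/\delta\le\frac23\rho(b)$ on $B_b$. The mean of $\rho$ over $B_b$ is at least $\rho(b)$, by subharmonicity. Hence
$$\mu(B_b)\ge c\,\rho(b)\,\delta(b)^{s+1}. \tag{7}$$

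By (6) and (7), the zeros in a heavy square $Q$ contribute at most $C\mu(B_{b_Q})$ to the sum.

By Proposition 2, Lemma 3 applies to $\Lambda$ with $E(y)=\Gamma(y)\cap\{\rho\delta>\varepsilon_0\}$. For all but $k-1$ entries of $\Lambda$, (3) and (7) then give
$$\delta(y)^s\le C\delta(b(y))^s\le C\mu(B_{b(y)}).$$
Summing, and using the bounded overlap, proves the theorem. ∎

### Proof of Theorem C

Let $d$ be the hyperbolic distance for the metric $|dz|/(1-|z|^2)$. If $\varphi$ is an automorphism of $\mathbb D$, then $(f\circ\varphi)(\varphi')^{-1/2}$ solves (2) with coefficient
$$A_\varphi=(A\circ\varphi)(\varphi')^2,$$
and $\sigma$ is replaced by $\sigma\circ\varphi$.

Let $y_1,y_2$ be two zeros, and move them to the real diameter. The function $u(x)=f(\tanh x)\cosh x$ satisfies
$$u''=\big(1-A(\tanh x)\cosh^{-4}x\big)u .$$
It vanishes at the ends of an interval $I$, and $x$ is hyperbolic arclength. Hardy's inequality and integration by parts give
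$$\frac14\int_I\frac{|u|^2\,dx}{\operatorname{dist}(x,\partial I)^2}\le\int_I|u'|^2dx\le\int_I\big(\sigma(\tanh x)^2-1\big)|u|^2dx .$$
Hence the geodesic segment from $y_1$ to $y_2$ contains a point $b$ such that
$$4\big(\sigma(b)^2-1\big)\,d(b,y)^2\ge1 \tag{8}$$
both for $y=y_1$ and for $y=y_2$.

Geodesic segments in $\mathbb D$ are uniform curves with an absolute constant $U$. So $b\in\Gamma(y_1)\cup\Gamma(y_2)$ and $\delta(b)\le D\,r(\{y_1,y_2\})$. Thus Lemma 3 applies to $\Lambda$ with $k=2$ and
$$E(y)=\{b\in\Gamma(y):\ \text{(8) holds}\}.$$

For $b$ with $\sigma(b)>1$, put $\tau=\min(1,\sigma(b)-1)$. On $B(b,\tau\delta(b)/10)$ we have
$$\frac1{1-|z|^2}\le\frac{1+\tau/4}{1-|b|^2}.$$
The mean of $|A|^{1/2}$ over this disc is at least $\sigma(b)/(1-|b|^2)$. Therefore
$$\mu(B_b)\ge c_s\,\tau^2\big(\sigma(b)-1\big)\delta(b)^s. \tag{9}$$
Since $\sigma(b_Q)\ge M_Q>2$, (6) and (9) handle the heavy squares as before.

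Now let $b\in E(y)$. Since $|1-\bar by|\le(D+2)\delta(b)$,
$$\cosh^2d(b,y)=\frac{|1-\bar by|^2}{(1-|b|^2)(1-|y|^2)}\le C\,\frac{\delta(b)}{\delta(y)}.$$
Combining this with (8) and (9), and using $s>0$, we get
$$\delta(y)^s\le C_s\,\delta(b)^s\exp\Big(-\frac s{\sqrt{\sigma(b)^2-1}}\Big)\le C_s\,\tau^3\delta(b)^s\le C_s\,\mu(B_b).$$
Summing with $b=b(y)$ proves the inequality with at most one zero omitted. Omitting $z_1$ instead does not increase the sum.

For sharpness, take Hille's coefficient $A=(1+4\gamma^2)/(1-z^2)^2$ with $\gamma>0$. It has $\sigma\le\sqrt{1+4\gamma^2}$, while the solution $\sqrt{1-z^2}\,\sin\big(\gamma\log\frac{1+z}{1-z}\big)$ has infinitely many zeros. ∎

### Proof of Corollary D

Part 1 is Theorem B with $s=0$.

For part 2, let $|\zeta|=1$ and $0<r\le1$. The convex domains $\mathbb D\cap B(\zeta,2r)$ are uniform with an absolute constant. Their boundary distance is at most $1-|z|$, with equality in $\mathbb D\cap B(\zeta,r)$. Theorem B with $s=1$ gives
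$$\sum_{z_n\in B(\zeta,r)}(1-|z_n|)\le(k-1)r+C\int_{\mathbb D\cap B(\zeta,2r)}\Big(\rho-\frac{\varepsilon_k}{1-|z|}\Big)_+dm\le Cr.$$
This is the standard Carleson condition characterizing finite unions of uniformly separated sequences.

For part 3, Theorem B with $s=0$ bounds the number of zeros by
$$1+C\sqrt M\int_{\varepsilon^2/M}^\infty x^{-3/2}dx\le1+CM.$$
For the lower bound take $A=2N^2z^{N-2}$, so that $|A|(1-|z|^2)\le4N$. One solution is $F_N(z^N)$, where
$$F_N(w)=\sum_{n\ge0}a_nw^n,\qquad a_0=1,\qquad a_n=-\frac{2a_{n-1}}{n(n-1/N)}.$$
As $N\to\infty$, $F_N$ converges locally uniformly to the Bessel function $J_0(\sqrt{8w})$, which vanishes at $w=0.72\ldots$. By Hurwitz's theorem, $F_N(z^N)$ has at least $N$ zeros in $\mathbb D$ for large $N$. ∎

## 5. The converse

Let $f(z,t)$ solve $f_{zz}+tAf=0$ with $f(0,t)=0$ and $f_z(0,t)=1$. Then $F=f/z$ is holomorphic in $\mathbb D\times\mathbb C$, and $F(0,t)=F(z,0)=1$. Define
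$$v(z)=\frac1\pi\int_{|t|<1}\log|F(z,t)|\,dm(t),\qquad \nu(E)=\frac1\pi\int_{|t|<1}\#\{z\in E:F(z,t)=0\}\,dm(t).$$
The function $v$ is subharmonic. Jensen's formula in $t$ gives $v\ge0$ and
$$\#\{t:|t|<\tfrac12,\ F(z,t)=0\}\le Cv(z). \tag{10}$$
Jensen's formula in $z$ gives
$$\sup_{r<1}\frac1{2\pi}\int_0^{2\pi}v(re^{i\theta})\,d\theta=\int\log\frac1{|z|}\,d\nu(z)=\bar\beta(A). \tag{11}$$

The idea of the next lemma is as follows. Where $A$ is large, $f_z/f$ is usually close to $\pm\sqrt{-tA}$. Since $t$ has no holomorphic square root, $f_z/f$ must have poles in $t$ with a large total residue. These poles are zeros of $f$.

**Lemma 4.** *There are absolute constants $K_0,C$ with the following property. If $B=B(a,r)$ has closure in $\mathbb D$ and $|A(a)|r^2\ge K_0$, then*
$$|A(a)|\,r^2\le C\,\nu(B)\sup_Bv .$$

*Proof.* **Normalization.** Let $a'\in B$ maximize $|A(z)|(r-|z-a|)^2$, and put $r'=(r-|a'-a|)/2$. Then $|A|\le4|A(a')|$ on $B(a',r')$, and $|A(a')|r'^2\ge|A(a)|r^2/4$.

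Rescale $B(a',r')$ to $B(0,20)$, multiplying the coefficient by $(r'/20)^2$, and keep the letters $z,f,F,A$. Put $M^2=|A(0)|$ for the new coefficient. Then $M^2$ is at least $1/1600$ times the original $|A(a)|r^2$. We have $|A|\le4M^2$ in $B(0,20)$. By the Schwarz lemma, $M^2/2\le|A|\le2M^2$ in the new unit disc $\mathbb D$, which corresponds to a subset of $B$. It suffices to prove that $M^2\le C\nu(B)\sup_Bv$ when $M$ is large.

**Residues.** Let $W=\{|t|<1/2\}$ and $\psi=f_z/f$. Zeros of solutions are simple, so $\{F=0\}$ is a smooth curve, locally a graph $z=z(t)$. None of these graphs is constant, since $F(z,0)=1$.

It follows that, for all $z$ outside a countable set, $f(z,\cdot)$ and $F(z,\cdot)$ have the same zeros $t_j(z)$, and these are simple and locally analytic in $z$. The poles of $\psi(z,\cdot)$ are then simple, with residues $f_z/f_t=-t_j'(z)$. Put
$$\Sigma(z)=\sum_{t_j(z)\in W}|t_j'(z)|.$$
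Integrate the area form of $t$ over the curve, using each of the two coordinate projections. This gives
$$\int_{\mathbb D}\sum_{t_j\in W}|t_j'(z)|^2\,dm(z)=\int_W\#\{z\in\mathbb D:F(z,t)=0\}\,dm(t)\le\pi\nu(B).$$
By the Cauchy–Schwarz inequality and (10),
$$\int_{\mathbb D}\Sigma^2\,dm\le C\,\nu(B)\sup_Bv. \tag{12}$$
It remains to show that $\Sigma\ge cM$ on a set of area at least $1$.

**The Riccati equation.** For each $t\in W$, Lemma 1 gives
$$\psi=\sum_i\frac1{z-z_i}+h\quad\text{in }\mathbb D,$$
with at most $CM$ terms and $|h|+|h'|\le CM$. Hence $\int_{\mathbb D}|\psi|\,dm\le CM$.

The discs $B(z_i,1/M)$ have total area at most $C/M$. The integral of $|\psi_z|$ over the rest of $\mathbb D$ is at most $CM\log M$. Since $\psi^2+tA=-\psi_z$, it follows that
$$|\psi^2+tA|\le M^{3/2} \tag{13}$$
outside a set of $z$ of area at most $\eta(M)=CM^{-1/2}\log M$.

By Fubini's theorem and Chebyshev's inequality, there is a set $X\subset\mathbb D$ of area at least $\pi-2>1$, avoiding the countable exceptional set, such that for every $z\in X$:

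- $\int_W|\psi(z,t)|\,dm(t)\le CM$;
- (13) holds outside a set of $t\in W$ of area at most $\eta(M)$.

**Compactness.** We claim that there are absolute constants $M_0$ and $c>0$ such that $\Sigma\ge cM$ on $X$ whenever $M\ge M_0$.

If not, there is a sequence of examples with $M\to\infty$, and of points $z\in X$ with $\Sigma(z)/M\to0$. The corresponding functions $\phi_n=\psi(z,\cdot)/M$ are meromorphic in $W$ and bounded in $L^1(W)$. After passing to a subsequence, $A(z)/M^2\to\kappa\ne0$. Then $\phi_n^2\to-\kappa t$ in measure.

The sum of the principal parts of $\phi_n$ in $W$ has $L^1(W)$ norm at most $C\Sigma(z)/M$, which tends to $0$. Subtracting it leaves holomorphic functions that are bounded in $L^1(W)$. A subsequence converges locally uniformly to a holomorphic $\phi$ with $\phi^2=-\kappa t$ in $W$. This is impossible.

The claim and (12) prove the lemma. ∎

### Proof of Theorem E

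Assume that $\bar\beta(A)<\infty$. Put $K=4\sqrt{K_0}$, $\Delta'(\zeta)=\Delta_{2\alpha+1}(\zeta)$ and $v^*(\zeta)=\sup_{\Delta'(\zeta)}v$.

If $a\in\Delta_\alpha(\zeta)$ and $\sigma(a)>K$, then Lemma 4 applies to the disc $B(a,\delta(a)/2)\subset\Delta'(\zeta)$. It gives
$$|A(a)|\le C\delta(a)^{-2}\,\nu\big(B(a,\delta(a)/2)\big)\,v^*(\zeta).$$
Integrating in $a$ gives $S_A(\zeta)^2\le Cv^*(\zeta)\,\nu(\Delta'(\zeta))$. Hence
$$S_A(\zeta)\le C\big(v^*(\zeta)+\nu(\Delta'(\zeta))\big).$$

By (11), $v$ has a nonnegative harmonic majorant whose value at $0$ is $\bar\beta(A)$. The weak type inequality for nontangential maximal functions of Poisson integrals [Ga, Chapter I] gives $|\{v^*>\lambda\}|\le C_\alpha\bar\beta(A)/\lambda$. Also
$$\int_{|\zeta|=1}\nu(\Delta'(\zeta))\,|d\zeta|\le C_\alpha\int(1-|z|)\,d\nu\le C_\alpha\bar\beta(A).$$
Chebyshev's inequality completes the proof. ∎

### Proof of Theorem F

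The solution vanishing at a given point is unique up to a constant factor. Therefore $\beta^*(A)=\sup_\varphi\beta(A_\varphi)$, where $\varphi$ runs over the automorphisms of $\mathbb D$.

**Part 1.** By the conformally invariant description of Carleson measures [Ga, Lemma VI.3.3], a sparse set $E$ satisfies
$$\sup_\varphi\int_{\varphi^{-1}(E)}\frac{dm}{1-|z|^2}<\infty.$$
Apply Theorem C with $s=1$ to the coefficient $tA_\varphi$ and the solution vanishing at $0$. Since $\sigma$ is bounded, this bounds $\sum_{z_n\ne0}(1-|z_n|)$ uniformly in $\varphi$ and in $|t|\le1$. By (8), the nonzero $z_n$ stay uniformly away from $0$. So $\beta(tA_\varphi)$ is uniformly bounded.

**Part 2.** The hypothesis gives $\bar\beta(A_\varphi)\le H$ for all $\varphi$, with some $H<\infty$. Apply Lemma 4 to $B(0,1/2)$, and use (11) and Harnack's inequality. We obtain $|A_\varphi(0)|\le C(1+H^2)$. Thus $\sigma$ is bounded.

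For a dyadic arc $J$ of normalized length $|J|$, put
$$Q_J=\{z:\ z/|z|\in J,\ |J|/2<1-|z|\le|J|\},\qquad w_J=\int_{Q_J\cap\{\sigma>K\}}\frac{dm}{(1-|z|^2)^2}.$$
We must show that $\sum_{J\subset I}w_J|J|\le C|I|$ for every dyadic arc $I$.

Let $\zeta_I$ be the midpoint of $I$. Put $a=(1-|I|)\zeta_I$ and $\varphi(z)=(a-z)/(1-\bar az)$. If $\zeta\in J\subset I$ and $z\in Q_J$, then
$$\frac{|\varphi(z)-\varphi(\zeta)|}{1-|\varphi(z)|^2}=\frac{|z-\zeta|}{1-|z|^2}\cdot\frac{|1-\bar az|}{|1-\bar a\zeta|}\le C.$$
So, with a suitable absolute aperture $\alpha$,
$$K^2\sum_{J:\ \zeta\in J\subset I}w_J\le S_{A_\varphi}(\varphi(\zeta))^2 .$$
Since $|\varphi'|\asymp1/|I|$ on $I$, Theorem E provides a number $L$, independent of $I$, such that
$$\Big|\Big\{\zeta\in I:\sum_{J:\ \zeta\in J\subset I}w_J>L\Big\}\Big|\le\frac{|I|}2 . \tag{14}$$

We finish with the John–Nirenberg stopping argument. Replace $w_J$ by $0$ beyond a fixed generation. This preserves (14) and makes
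$$\Theta=\sup_I\frac1{|I|}\sum_{J\subset I}w_J|J|$$
finite. Let $J_i$ be the maximal dyadic subarcs of $I$ for which $\sum_{J_i\subset J\subset I}w_J>L$. By (14), $\sum|J_i|\le|I|/2$.

The arcs contained in no $J_i$ contribute at most $L|I|$ to $\sum_{J\subset I}w_J|J|$. The other arcs contribute at most $\Theta|I|/2$. Hence $\Theta\le2L$. Removing the truncation proves part 2.

The final assertion follows by applying parts 1 and 2 to $RA$ for every $R>0$. ∎

## 6. Proof of Theorem G

Take solutions $f_1,f_2$ with Wronskian $1$. Constants may depend on these solutions. Fix $a\in\mathbb D$, and put $\ell=\delta(a)/40$ and $H=\log(e/\delta(a))$.

On $B(a,20\ell)$ we have $|f_1|,|f_2|\le e^{CH}$. By Cauchy's estimates,
$$1=|f_1f_2'-f_1'f_2|(a)\le2\ell^{-1}e^{CH}\max_{\overline B(a,\ell)}|f_1|.$$
So Lemma 1(ii) applies to $z\mapsto f_1(a+\ell z)$ with $M=CH$. Let $\psi$ be the logarithmic derivative of this function. For $z\in\mathbb D$,
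$$\ell\,|A(a+\ell z)|^{1/2}=|\psi'+\psi^2|^{1/2}\le2\sum_i\frac1{|z-z_i|}+CH,$$
where the sum has at most $CH$ terms. Integrating over $\mathbb D$ and using the subharmonicity of $|A|^{1/2}$ gives $\ell|A(a)|^{1/2}\le CH$. This is the stated bound.

Sharpness follows from Gröhn's example [G1, proof of Theorem 1(i)]. Let $0<p<1/2$, and put
$$L(z)=\log\frac{2i}{1-z},\qquad f_1=\exp\Big(\frac{ip}{2\pi}L^2\Big).$$
Then $(|1-z|/2)^p\le|f_1|\le1$. Hence $f_1$ and $f_1\int_0^zf_1^{-2}$ are bounded, linearly independent solutions for the coefficient
$$A=-\frac{f_1''}{f_1}=\frac{p\,(pL^2-i\pi L-i\pi)}{\pi^2(1-z)^2}.$$
This coefficient has the stated order of growth along the positive radius. ∎
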